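\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\RR{\mathcal{R}}
\def\s{\sigma}
\def\eps{\varepsilon}
\def\tran{\mathsf{T}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The optimal number of parts]{The optimal number of parts for covariance loss\\ and weak Szemer\'edi regularity}
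\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to a factor $1+o(1)$, the number of parts needed to approximate a positive semidefinite matrix with diagonal at most $1$ by its block averages, with root mean squared error $\eps$. It is $A_1\eps^{-1}\exp(\kappa/\eps^2)$, with explicit $A_1\approx0.450$ and $\kappa\approx0.3069$. We also find the number of parts needed to make the covariance loss of a random vector in the unit ball at most $\eps$. It is $A_2\eps^{-1}\exp(1/(4e\eps^2))$, with $A_2\approx0.417$. Previously the logarithms of these numbers were known only up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in the unit Euclidean ball of $\R^d$. Split the sample space into finitely many parts, let $\FF$ be the $\s$-algebra they generate, and put
$$
Y=\E[X|\FF],\qquad \Sigma=\E XX^\tran,\qquad \Sigma_\FF=\E YY^\tran .
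$$
The matrix $\Sigma-\Sigma_\FF=\E(X-Y)(X-Y)^\tran$ is the covariance destroyed by averaging over the parts, and we call $\norm{\Sigma-\Sigma_\FF}_F$ the \emph{covariance loss}. Its square is at most the \emph{covariance increment}
\begin{equation}\label{eq: increment}
\norm{\Sigma}_F^2-\norm{\Sigma_\FF}_F^2=\E\big(\ip{X}{X'}-\ip{Y}{Y'}\big)^2,
\end{equation}
where $(X',Y')$ is an independent copy of $(X,Y)$; see \cite[Propositions~2.1 and~2.3]{BSV}. The right side of \eqref{eq: increment} is the mean squared error made when a Gram matrix is replaced by its block averages. A bound on it is therefore a regularity lemma, in the spirit of Frieze and Kannan \cite{FK} but in a stronger norm.

How many parts are needed to make these quantities small? Let $K_{\rm inc}(\eps)$ be the least $k$ such that every $X$ as above, in every dimension, admits a partition into at most $k$ parts with increment at most $\eps^2$. Define $K_{\rm loss}(\eps)$ in the same way, with loss at most $\eps$.

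Boedihardjo, Strohmer and Vershynin \cite{BSV21} raised the question for the loss, and found the order of $\ln K_{\rm loss}(\eps)$ up to a logarithmic factor. Jain, Sah and Sawhney \cite{JSS} removed that factor. Then \cite[Theorem~3.1, Remark~3.3]{BSV} showed that $2^r$ parts give increment at most $\pi^2/r$, and even $(\pi^2/4+\delta)/r$ for any $\delta>0$. With the lower bound of \cite[Proposition~3.14]{BSV21}, the best estimates we know of are
$$
\frac{1-o(1)}{6400\,\eps^2}\le\ln K_{\rm loss}(\eps)\le\ln K_{\rm inc}(\eps)\le\frac{1.711+o(1)}{\eps^2}.
$$
We determine the asymptotics of the numbers themselves. Let $\gamma$ be Euler's constant and let $t\approx1.2564$ be the positive root of $e^t=1+2t$.

\begin{theorem}\label{thm: main}
As $\eps\to0$,
$$
K_{\rm inc}(\eps)=\frac{A_1+o(1)}{\eps}\exp\Big(\frac{\kappa}{\eps^2}\Big),\qquad
K_{\rm loss}(\eps)=\frac{A_2+o(1)}{\eps}\exp\Big(\frac{1}{4e\eps^2}\Big),
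$$
where
$$
\kappa=\frac{(1+2t)^2}{32t},\qquad A_1=\sqrt{\frac{\pi}{4t}}\;e^{t/2-2\kappa-\gamma},\qquad A_2=\sqrt{2\pi(\sqrt e-1)}\;e^{-1-\gamma}.
$$
\end{theorem}

In particular, for $2^r$ parts and $r\to\infty$, the constant $\pi^2$ in the bound of \cite{BSV} on the increment becomes $\kappa/\ln2\approx0.443$. The constant $\pi$ in their bound $\pi/\sqrt r$ on the loss becomes $1/(2\sqrt{e\ln2})\approx0.364$. Both values are optimal.

\medskip
We begin with rounding to a random subset of the sphere (Section~\ref{s: rounding}). Applied to suitably rescaled principal components, it bounds the increment (Theorem~\ref{thm: increment}) and the loss (Theorem~\ref{thm: loss}). Section~\ref{s: implications} treats matrices and kernels and discusses earlier work. Section~\ref{s: optimality} gives matching lower bounds for the uniform distribution on a sphere (Theorem~\ref{thm: lower}), and completes the proof of Theorem~\ref{thm: main}. We finish with an application to anonymous data.

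\subsection{Notation}
We write $\norm\cdot$ for the Euclidean norm, and $\norm\cdot_F$, $\norm\cdot_1$, $\norm\cdot_{\rm op}$ for the Frobenius, trace and operator norms. The letters $C,c$ denote positive constants. Put
$$
b=(1-e^{-t})^2\approx0.5117,\qquad a=\frac bt,\qquad f=\frac1{2b}\approx0.977,\qquad \beta=\frac{t(1-f)}2 .
$$
Then $a=\max_{s>0}(1-e^{-s})^2/s$, the maximum is attained only at $t$, and $\kappa=1/(8a)=tf/4$.

In Sections~\ref{s: rounding}--\ref{s: loss}, $R\to\infty$ is a real parameter, and all error terms are uniform in $X$ and $d$. We may assume there that $d\ge8R$ and $\Sigma=\diag(\lambda_i)\neq0$ with $\lambda_1\ge\lambda_2\ge\cdots$. We set
$$
\tau_n=\lambda_1+\dots+\lambda_n\le1,\qquad \nu_n=\frac1{n(e^{2R/n}-1)}\le\frac1{2R},
$$
and identify $\R^n$ with the span of the first $n$ coordinates. For every $\FF$-measurable $\hat X$,
\begin{equation}\label{eq: best}
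0\preceq\Sigma-\Sigma_\FF\preceq\E(X-\hat X)(X-\hat X)^\tran,
\end{equation}
and the Frobenius norm is monotone on positive semidefinite matrices.

\section{Spherical rounding}\label{s: rounding}

For $n,r>0$ define
$$
k(n,r)=\Big\lceil e^{r-\gamma}\sqrt{2\pi n\s(1-\s)}\Big\rceil,\qquad\text{where }\s=e^{-2r/n}.
$$
Let $u_1,\dots,u_k$, $k=k(n,r)$, be independent and uniform on $S^{n-1}$. For a unit vector $\omega$ put $\xi=\max_i\ip{u_i}\omega$. Select the first $u_i$ attaining this maximum, and let $v(\omega)=u_i/\E\xi$.

\begin{lemma}[Fine rounding]\label{lem: fine}
Let $r/3\le n\le9r$ and $r\to\infty$. Then $\norm{v(\omega)}\le3$, $\E v(\omega)=\omega$, $\P(\xi<1/5)\le Ce^{-cn}$, and
$$
\Cov v(\omega)=\frac{I+I/n-\omega\omega^\tran}{n(e^{2r/n}-1)}+o(n^{-2})\,I+O(n^{-2})\,\omega\omega^\tran .
$$
\end{lemma}

\begin{proof}
Let $p(s)=\P(\ip{u_1}\omega>s)=c_n\int_s^1(1-y^2)^{(n-3)/2}dy$, where $c_n\sim\sqrt{n/(2\pi)}$. Inserting a factor $y$ or $y/s$ into the integral gives
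$$
\frac{c_n}{n-1}(1-s^2)^{(n-1)/2}\le p(s)\le\frac{c_n}{(n-1)s}(1-s^2)^{(n-1)/2}\qquad(0<s<1),
$$
and the upper bound is asymptotically exact on compact subsets of $(0,1)$.

Put $s_0=\sqrt{1-\s}>2/5$. These bounds give $kp(s_0+y)\le Ce^{-cny}$ for $y\ge0$, and $kp(s_0-y)\ge c(1+s_0y)^{(n-1)/2}\ge cny$ for $0\le y\le s_0$. Since $\P(\xi\le s)=(1-p(s))^k$, we get $\P(|\xi-s_0|>y)\le Ce^{-cny}$ for all $y\ge0$. Moreover, $kp(s_0+\s x/(ns_0))\to e^{-\gamma-x}$ for fixed $x$. So $ns_0(\xi-s_0)/\s$ converges in law to a Gumbel variable of mean zero. By the tail bound, $\E\xi=s_0+o(1/n)$ and $\Var\xi=O(n^{-2})$. Finally, invariance under the orthogonal maps that fix $\omega$ gives $\E v(\omega)=\omega$ and
\[
\Cov v(\omega)=\frac{\Var\xi}{(\E\xi)^2}\,\omega\omega^\tran+\frac{1-\E\xi^2}{(\E\xi)^2}\cdot\frac{I-\omega\omega^\tran}{n-1}.\qedhere
\]
\end{proof}

A slightly less accurate rounding handles the whole ball with far fewer values.

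\begin{lemma}[Coarse rounding]\label{lem: coarse}
Let $R/2\le n\le8R$. There is a random map $q$ on the unit ball of $\R^n$, each realization of which takes at most $e^R/R^4$ values, such that
$$
\norm{q(z)}\le3,\qquad \E q(z)=z,\qquad \Cov q(z)\preceq\Big(\nu_n\norm z^2+\frac{C\ln R}{R^2}\Big)I .
$$
\end{lemma}

\begin{proof}
Let $h=1/\lceil R\rceil$ and $\hat\rho=h\lfloor\norm z/h+\chi\rfloor$, where $\chi$ is uniform on $[0,1)$. Then $\E\hat\rho=\norm z$ and $\Var\hat\rho\le h^2$. Set $q(z)=\hat\rho\,v(z/\norm z)$ and $q(0)=0$, where $v$ is independent of $\chi$ and has $r=R-6\ln R$. Apply Lemma~\ref{lem: fine} and the law of total covariance.
\end{proof}

\section{Bounding the covariance increment}

\begin{theorem}\label{thm: increment}
For every $X$ in the unit ball there is a partition into at most $(1+o(1))\,k(2R/t,R)$ parts with
$$
\norm\Sigma_F^2-\norm{\Sigma_\FF}_F^2\le\frac\kappa R+\frac{\kappa\beta+o(1)}{R^2}.
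$$
\end{theorem}

Coarse rounding will suffice unless the spectrum of $\Sigma$ is almost flat. In that case we rotate $X$ at random and use fine rounding. One lemma covers both situations.

Let $O$ be a random orthogonal matrix, independent of $X$, such that $\E OXX^\tran O^\tran=\diag(\mu_i)$. Given $n$ and $\theta>0$, define diagonal matrices $M$ and $A$ by
$$
M_{ii}=\mu_i-\theta,\quad A_{ii}=\sqrt{1-\theta/\mu_i}\qquad\text{if }i\le n\text{ and }\mu_i>\theta,
$$
and $M_{ii}=A_{ii}=0$ otherwise. Put $Z=AOX\in\R^n$.

\begin{lemma}\label{lem: score}
Let $\hat Z\in\R^n$ be a function of $X$, $O$ and an independent random codebook, taking at most $k$ values once $O$ and the codebook are fixed. Let $Z+\eta$ be its conditional mean given $(X,O)$, and let $\Gamma$ be its expected conditional covariance. Then some partition into at most $k$ parts satisfies
$$
\norm{\Sigma_\FF}_F^2\ge\norm M_F^2+4\theta\E\ip{A^2Z}\eta-2\E\ip{A^2M\eta}\eta-2\ip{A^2M}{\Gamma-\theta I}.
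$$
\end{lemma}

\begin{proof}
Fix $O$ and the codebook, and let $\hat Z$ generate $\FF$. Apply \eqref{eq: best} to $OX$ and $\hat X=A\hat Z$, and take the inner product with $M$. This gives
$$
\norm{\Sigma_\FF}_F^2\ge2\ip M{O\Sigma_\FF O^\tran}-\norm M_F^2\ge2\E_X\big[2\ip{MZ}{\hat Z}-\ip{A^2M\hat Z}{\hat Z}\big]-\norm M_F^2 .
$$
Average over $O$ and the codebook, and use $\E ZZ^\tran=M$, $M-A^2M=\theta A^2$ and $A^2(M+\theta I)=M$.
\end{proof}

Take $O=I$ and $\hat Z=q(Z)$, and note that $\tr(A^2M)\le1$. We find that if $R/2\le n\le8R$ and $\nu_n\sum_{i\le n}(\lambda_i-\theta)_+\le\theta$, then $e^R/R^4$ parts achieve
\begin{equation}\label{eq: water}
\norm{\Sigma_\FF}_F^2\ge\sum_{i\le n}(\lambda_i-\theta)_+^2-\frac{C\ln R}{R^2}.
\end{equation}
The choice $\theta=\nu_n$ is always allowed. The choice $\theta=\theta_n:=e^{-2R/n}\tau_n/n$ is allowed if $\lambda_n\ge\theta_n$.

\begin{proof}[Proof of Theorem~\ref{thm: increment}]
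Let $N=\lfloor2R/t\rfloor$.

\emph{Step 1: the case $\lambda_N<\theta_N$.} Suppose first that $\lambda_n\ge\theta_n$ for some $n\in[N/2,N)$, and take the largest such $n$. Then $\lambda_{n+1}<\theta_{n+1}\le\theta_n+C/R^2$. Put $s=2R/n\ge t$ and $\phi(s)=2e^{-s}-e^{-2s}\geq e^{-s}$. By \eqref{eq: water}, the increment is at most $C\ln R/R^2$ plus
$$
\frac{\phi(s)\tau_n^2}n+\theta_n(1-\tau_n)\le\frac{\phi(s)}n=\frac{s\phi(s)}{2R}\le\frac{t\phi(t)}{2R}=4b(1-b)\frac\kappa R .
$$
Here we used that $(s\phi)'=e^{-s}[(2s-1)e^{-s}-2(s-1)]<0$ for $s\ge5/4$. Since $4b(1-b)<1$, this suffices.

If there is no such $n$, use $n=\lceil N/2\rceil$ and $\theta=\nu_n\ge\theta_n>\lambda_n$. The increment is then at most $2\nu_n+C\ln R/R^2\sim1/(2(1+t)R)$, which is less than $\kappa/R$.

\medskip
\emph{Step 2: the deficit.} Now assume $\lambda_N\ge\theta_N$. Put $\s=e^{-2R/N}$ and $b_N=(1-\s)^2\to b$. Because $t$ maximizes $(1-e^{-s})^2/s$, we have $1/(4b_NN)=\kappa/R+O(R^{-3})$. For a nonincreasing nonnegative sequence $y$ with sum at most $N$, let $\tau=\tau(y)=\frac1N\sum_{i\le N}y_i$ and
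$$
\Delta(y)=b_NN\Big(\tau-\frac1{2b_N}\Big)^2+\tau\Big(N-\sum_iy_i\Big)+\sum_{i>N}y_i(\tau-y_i).
$$
All three terms are nonnegative. Expanding the squares shows that
\begin{equation}\label{eq: deficit}
\sum_iy_i^2-\sum_{i\le N}(y_i-\s\tau)^2=\frac N{4b_N}-\Delta(y).
\end{equation}
Let $x_i=N\lambda_i$. If $\Delta(x)\ge N^{0.01}$, then \eqref{eq: water} with $n=N$ and $\theta=\theta_N$ gives increment at most $\kappa/R$. So assume $\Delta(x)<N^{0.01}$.

\medskip
\emph{Step 3: flattening the spectrum.} The first two terms of $\Delta(x)$ give $\tau(x)\to f$ and $\sum_ix_i=N-O(N^{0.01})$. Hence $\sum_{i>N}x_i\ge0.02N$. In the third term write $\tau-x_i=(\tau-x_N)+(x_N-x_i)$. We obtain
$$
\sum_{i\le N}(x_i-x_N)+\sum_{i>N}x_i(x_N-x_i)=O(N^{0.01}).
$$
In particular, $x_N\to f$ and $x_1=O(N^{0.01})$. Let $U=\{i:|x_i-x_N|\le N^{-0.02}\}$ and $T=\{1,\dots,N\}\setminus U$. It follows that
$$
|T|=O(N^{0.03}),\quad \sum_{i\in U}x_i=N-O(N^{0.03}),\quad |U|\sim N/f,\quad \sum_{i\in U}(x_i-x_N)^2=o(1).
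$$

Let $O$ be Haar distributed on the orthogonal group of $\R^U$, acting trivially on the other coordinates. Then $\mu_i=y_i/N$, where $y$ is obtained from $x$ by averaging over $U$. The sequence $y$ is nonincreasing, $\sum x_i^2-\sum y_i^2=o(1)$, and both $y_N$ and $\tau(y)$ tend to $f$. Define $M,A,Z$ with $n=N$ and $\theta=\s\tau(y)/N$. Then $\nu_N\E\norm Z^2=\theta$, and \eqref{eq: deficit} gives
\begin{equation}\label{eq: flat}
\norm\Sigma_F^2-\norm M_F^2\le\kappa/R+o(R^{-2}).
\end{equation}
Write $\mu=\mu_N\sim f/N$ and $\alpha^2=1-\theta/\mu\sim1-\s$.

\medskip
\emph{Step 4: rounding.} Let $\Pi$ and $P$ be the projections onto $\R^U$ and $\R^N$. We have $O\Pi X=\norm{\Pi X}\zeta$, with $\zeta$ uniform on the unit sphere of $\R^U$. Write $Z=\rho\omega$ with $\norm\omega=1$, so that $\rho^2=\alpha^2\norm{\Pi X}^2\norm{P\zeta}^2+\norm{Z_T}^2$. Consider the event
$$
\RR=\big\{\norm{\Pi X}^2\ge1-N^{-0.6},\ \norm{P\zeta}\ge1/2\big\}.
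$$
By Markov's inequality and concentration on the sphere, $\P(\RR^c)=O(N^{-0.37})$. On $\RR$ we have $\rho=\alpha\norm{P\zeta}+O(N^{-0.6})$ and $\norm{\omega_T}^2=O(N^{-0.6})$.

Put $\rho_0=\E[\rho|\RR]$. Let $\hat Z=\rho_0v(\omega)$ on $\RR$, where $v$ has $r=R$, and let $\hat Z=q(Z)$ elsewhere. This uses $k(N,R)+e^R/R^4\sim k(2R/t,R)$ values, and $\eta=(\rho_0-\rho)\omega\one_\RR$. The variable $\norm{P\zeta}^2$ has a beta law with mean tending to $f$ and variance $\sim2f(1-f)/|U|$. Therefore $\Var\norm{P\zeta}\sim(1-f)/(2|U|)$, and
$$
V:=\E\norm\eta^2\le(1+o(1))\,\alpha^2\,\frac{f(1-f)}{2N}.
$$
The choice of $\rho_0$ gives $\E\ip Z\eta=-V$ and $\E\norm{Z+\eta}^2=\E\norm Z^2-V$.

On the coordinates in $U$ up to $N$, the matrices $A^2$ and $A^2M$ equal $\alpha^2$ and $\alpha^4\mu$. On $T$ they are $O(1)$ and $O(N^{-0.99})$. Hence $\tr(A^2M)\sim N\alpha^4\mu$, and on $\RR$ we have $\ip{A^2\omega}\omega=\alpha^2+O(N^{-0.6})$ and $\ip{A^2M\omega}\omega\sim\alpha^4\mu$. Consequently
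$$
\E\ip{A^2Z}\eta=-\alpha^2V+o(N^{-1}),\qquad \E\ip{A^2M\eta}\eta=\alpha^4\mu V+o(N^{-2}).
$$
Also $\ip{A^2M}{I/N-\omega\omega^\tran}=o(1/N)$ on $\RR$, and $\P(\RR^c)\ln R\to0$. So Lemmas~\ref{lem: fine} and~\ref{lem: coarse} give
$$
\ip{A^2M}{\Gamma-\theta I}\le-\nu_NV\tr(A^2M)+o(N^{-2})=-\theta\alpha^2V+o(N^{-2}).
$$
Substitute these estimates into Lemma~\ref{lem: score}. Since $\theta+\alpha^2\mu=\mu$, we get
$$
\norm M_F^2-\norm{\Sigma_\FF}_F^2\le2\alpha^2\mu V+o(N^{-2})\le\frac{bf^2(1-f)+o(1)}{N^2}=\frac{\kappa\beta+o(1)}{R^2}.
$$
Adding \eqref{eq: flat} completes the proof.
\end{proof}

\section{Bounding the covariance loss}\label{s: loss}

\begin{theorem}\label{thm: loss}
For every $X$ in the unit ball there is a partition into at most $(1+o(1))\,k(4R,R)$ parts with
$$
\norm{\Sigma-\Sigma_\FF}_F^2\le\frac1{4eR}+o(R^{-2}).
$$
\end{theorem}

Moving $X$ by at most $R^{-3}$ changes the loss of any partition by $O(R^{-3})$. So we assume that $X$ takes finitely many values. We first decide how many principal components to keep.

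\begin{lemma}\label{lem: dimension}
There is $n\in[R/2,7R]$ with the following properties. Let $\theta=\nu_n\tau_n$, let $d_i=\lambda_i\theta/(\lambda_i+\theta)$ for $i\le n$, and let $d_i=\lambda_i$ for $i>n$. Then $\max_id_i\le\theta$ and $\sum_id_i^2\le1/(4eR)$. If $\sum_id_i^2\ge1/(4eR)-R^{-1.9}$, then
\begin{equation}\label{eq: extremal}
n\sim4R,\qquad 1-\tau_n=O(R^{-0.9}),\qquad \sum_{i\le n}|\lambda_i-1/n|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge R/2$ be the largest index with $\lambda_n\ge\nu_n\tau_n/3$. If there is none, take $n=\lceil R/2\rceil$. In that case all $d_i\le\theta$, so $\sum d_i^2\le\nu_n\le0.04/R$, which is less than $1/(4eR)-R^{-1.9}$.

Otherwise, $\lambda_n\le\tau_n/n$ gives $e^{2R/n}\ge4/3$, so $n\le7R$. Maximality gives $\lambda_{n+1}\le(1+o(1))\theta/3$, so $\sum_{i>n}d_i^2\le0.4\,\theta(1-\tau_n)$. Put $\s=e^{-1/2}$ and $u_*=\sqrt e-1$. We use the identity
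$$
\Big(\frac u{1+u}\Big)^2=2\s(1-\s)u-2(1-\s)^2\Big(\s(1+u)-\frac12\Big)-\frac{\s^2(u-u_*)^2}{1+u}\Big(2-2\s-\frac1{1+u}\Big).
$$
The last bracket exceeds $0.03$ when $u\ge1/3$. Sum the identity over the numbers $u_i=\lambda_i/\theta$, $i\le n$. Their mean is $e^{2R/n}-1$, and $\s e^{2R/n}-\frac12\ge2R/n$. Since $2\s(1-\s)>0.47$, we obtain
$$
\sum_id_i^2\le\big[2\s(1-\s)-0.07(1-\tau_n)\big]\theta-4(1-\s)^2R\theta^2-c\,\theta^2\sum_{i\le n}\frac{(u_i-u_*)^2}{1+u_i}.
$$
Maximizing over $\theta$ shows that the first two terms together are at most $(1-c(1-\tau_n))/(4eR)$.

If $\sum d_i^2$ is within $R^{-1.9}$ of $1/(4eR)$, then $1-\tau_n=O(R^{-0.9})$, $\theta\ge c/R$, and the last sum is $O(R^{0.1})$. By Cauchy--Schwarz, $\sum_{i\le n}|u_i-u_*|=O(R^{0.55})$. This gives \eqref{eq: extremal}.
\end{proof}

Call $X$ \emph{spread} if $\P(\ip Xu\ge1/10)\le R^{-3}$ for every unit vector $u$.

\begin{proposition}\label{prop: spread}
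\textup{(a)} For every $X$, some partition into at most $2e^R/R$ parts has squared loss at most $(1+o(1))/(4eR)$.
\textup{(b)} Theorem~\ref{thm: loss} holds for spread $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: from a randomized rounding to a partition.} Take $n,\theta,d_i$ from Lemma~\ref{lem: dimension}. Let $Z$ be the projection of $X$ onto $\R^n$, and let $B=\diag(\lambda_i/(\lambda_i+\theta))_{i\le n}$. Suppose that $\hat Z$ is computed from $X$, a random codebook and some further coin tosses, and lies in a set of $k$ points determined by the codebook. Suppose also that $\norm{\hat Z}\le3$, that $\E[\hat Z|X]=Z$, and that $\E\Cov(\hat Z|X)\preceq\theta I+W$ with $W\succeq0$. Put
$$
F=\E\big[(X-B\hat Z)(X-B\hat Z)^\tran\,\big|\,\text{codebook}\big].
$$
Then $\E F\preceq\diag(d_i)+BWB$.

Once the codebook is fixed, we remove the coins as in \cite{JSS}. Each value of $X$ of probability at least $R^{-10}$ gets its own part. For each other value, toss the coins once, independently, and group these values according to $\hat Z$. The resulting matrix on the right of \eqref{eq: best} has mean $\preceq F$ and total variance $O(R^{-10})$. Hence some partition into at most $k+R^{10}$ parts has squared loss at most
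\begin{equation}\label{eq: loss bound}
\sum_id_i^2+\frac{\tr W}R+(\tr W)^2+\E\norm{F-\E F}_F^2+O(R^{-10}).
\end{equation}

\emph{Step 2: coarse rounding.} Let the codebook consist of $\lfloor R^3\rfloor$ independent copies of $q$, and let the coins choose one copy uniformly. Then $k\le e^R/R$ and $\tr W=O(\ln R/R)$. Since $F$ is an average of independent bounded matrices, $\E\norm{F-\E F}_F^2=O(R^{-3})$. So the squared loss is at most $\sum d_i^2+O(\ln^2R/R^2)$. This proves (a). It also proves (b), unless \eqref{eq: extremal} holds.

\medskip
\emph{Step 3: fine rounding.} Assume \eqref{eq: extremal}. Write $Z=\rho\omega$ with $\norm\omega=1$, and put $h=R^{-3/4}$. If $\rho>1-h$, toss a coin to replace $\rho$ by $\rho^*\in\{1-h,1\}$ with mean $\rho$. Otherwise let $\rho^*=\rho$. The event $\RR=\{\rho^*=1\}$ satisfies
$$
\P(\RR^c)\le\E(1-\rho)/h\le(1-\tau_n)/h=O(R^{-0.15}).
$$
On $\RR$ let $\hat Z=v(\omega)$, where $v$ has $r=R$. On $\RR^c$ round $\rho^*\omega$ as in Step~2. This uses $(1+o(1))\,k(4R,R)$ values.

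We may take $\tr W=o(1/R)$. Indeed, the rounding of $\rho$ contributes $O(h^2)$ to the trace, and the coarse rounding contributes $O(\P(\RR^c)\ln R/R)$. The error terms of Lemma~\ref{lem: fine} contribute $o(1/R)$. The remaining term $\nu_n\E[(I/n-\omega\omega^\tran)\one_\RR]$ has trace norm $o(1/R)$, by \eqref{eq: extremal}.

It remains to bound the variance of $F$. The contribution of $\RR^c$ to $F$ has variance $O(R^{-3})$, as in Step~2. Let $F_0$ be the contribution of $\RR$. Let $\pi_i$ be the probability, given the codebook, that $\RR$ occurs and $u_i$ is selected. Resampling $u_i$ affects only those outcomes that select $i$ before or after the change. So the Efron--Stein inequality gives
$$
\E\norm{F_0-\E F_0}_F^2\le C\E\sum_i\pi_i^2\le C\E\max_i\pi_i .
$$
If $\RR$ occurs, $u_i$ is selected and $\xi\ge1/5$, then $\ip X{u_i}\ge1/10$. Since $X$ is spread, $\E\max_i\pi_i\le R^{-3}+Ce^{-cn}$. Now \eqref{eq: loss bound} gives (b).
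\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: loss}]
As long as some event $\{\ip Xu\ge1/10\}$, $\norm u=1$, has a not yet removed portion of probability at least $R^{-4}$, remove that portion. We get at most $R^4$ pieces and a remainder $\Omega_0$. We partition each of these sets under its conditional law. The matrix $\Sigma-\Sigma_\FF$ is then the weighted average of the corresponding conditional matrices.

On a removed piece, $\norm{X-u/10}^2\le0.99$, and the loss is invariant under translations of $X$. Proposition~\ref{prop: spread}(a), with $R-4\ln R$ in place of $R$, gives loss at most $(0.99+o(1))(4eR)^{-1/2}$ on each piece. It uses $O(e^R/R)$ parts in total.

If $\P(\Omega_0)\ge1/R$, then $X$ is spread on $\Omega_0$ and we apply (b) there. Otherwise we apply (a) there, and the total loss is at most $(0.99+o(1))(4eR)^{-1/2}$. In both cases the triangle inequality finishes the proof.
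\end{proof}

\section{Implications}\label{s: implications}

\subsection{Weak Szemer\'edi regularity}
Theorem~\ref{thm: main}, whose proof is completed in Section~\ref{s: optimality}, gives the optimal form of \cite[Theorems~5.3 and~5.6]{BSV}.

\begin{corollary}\label{cor: wsr}
Let $H$ be a measurable positive semidefinite kernel on a probability space, with $H(x,x)\le1$ for all $x$. There is a partition into at most $(A_1+o(1))\eps^{-1}\exp(\kappa/\eps^2)$ parts such that $H$ is within $\eps$, in $L^2$, of its block averages. In particular, every $n\times n$ positive semidefinite matrix with diagonal at most $1$ is within $\eps n$, in Frobenius norm, of its block averages over such a partition. The number of parts is optimal up to a factor $1+o(1)$, even for matrices.
\end{corollary}

\begin{proof}
The asymptotic formula is unchanged if $\eps$ is replaced by $\eps\pm\eps^4$. First average $H$ over a finite partition so fine that it changes by at most $\eps^4$ in $L^2$. The result is a positive semidefinite matrix with entries at most $1$, so it is the Gram matrix of vectors in the unit ball. Now use \eqref{eq: increment} and Theorem~\ref{thm: main}.

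For optimality, cut the sphere of Theorem~\ref{thm: lower}(a) into sets of equal measure and diameter at most $\eps^4/2$. Take the Gram matrix of one point from each set.
\end{proof}

\subsection{Comparison with earlier work}
The bounds in \cite{BSV} are explicit for every number of parts, and extend to the subgaussian norm. Ours are asymptotic and concern the $L^2$ and Frobenius norms only. The use of principal components for this problem goes back to \cite{BSV21}.

Several of our tools come from lossy compression. Rounding the length and the direction of a vector separately, the latter to a random spherical code, is classical \cite{Sak}. The extreme value analysis of such codes appears in \cite{PZ}, and their likeness to Gaussian noise is studied in \cite{KR}. The matrices $M$ and $A$ implement reverse water-filling \cite[Chapter~10]{CT}. Bounds by likelihood ratios, as in Lemma~\ref{lem: entropy} below, are standard in that field \cite{KV}.

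The closest work on inner products is that of Ordentlich and Polyanskiy \cite{OP}. They find the optimal distortion of Gaussian inner products at a fixed rate per coordinate, to first order. The equation $e^t=1+2t$, and the need to discard some coordinates, already occur there. Their scheme for general vectors uses shared randomness and a rate proportional to the dimension. Here one deterministic partition, of size independent of the dimension, must work for a given arbitrary distribution.

Our lower bound needs an approximate one-sided version of \v Sid\'ak's inequality \cite{Sid}, which we derive by Slepian's interpolation \cite{Sle}. For equal thresholds, Mulgund \cite{Mul} proved a sharp comparison with the regular simplex; we need unequal thresholds. For the related question of whether random caps cover the sphere optimally, including the known antipodal case, see \cite{HT}.

\section{Optimality}\label{s: optimality}

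\begin{theorem}\label{thm: lower}
Let $X$ be the identity map on $S^{d-1}$ with the uniform measure, and let $R\to\infty$.
\begin{itemize}
\item[(a)] If $d=\lceil4aR\rceil$, then every partition into at most $k(2R/t,R)$ parts has increment at least $\kappa/R+(\kappa\beta-o(1))/R^2$.
\item[(b)] If $d=\lceil4R\rceil$, then every partition into at most $k(4R,R)$ parts has squared loss at least $1/(4eR)-o(R^{-2})$.
\end{itemize}
\end{theorem}

A union bound would lose a constant factor in the number of parts. To avoid this, we show that rare Gaussian events cannot be much more disjoint than independent ones.

\subsection{Gaussian maxima}
Let $\bar\Phi$ denote the standard normal tail.

\begin{lemma}\label{lem: halfspaces}
Let $g_1,\dots,g_k$ be jointly Gaussian standard normal variables. Let $h_j\ge h\ge1$ and $\Lambda=\sum_j\bar\Phi(h_j)$. Then
$$
\P(g_j\le h_j\text{ for all }j)\ge e^{-\Lambda}-\Lambda^2/h-\Lambda e^{-h/4}.
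$$
\end{lemma}

\begin{proof}
Put $p_j=\bar\Phi(h_j)$, $\delta=1/h$ and $r_{ij}=\E g_ig_j$. Let $Q(s)$ be the probability in question when the off-diagonal correlations are multiplied by $s\in[0,1]$. Let $\varphi_{ij}(r)$ be the standard bivariate normal density with correlation $r$, evaluated at $(h_i,h_j)$. By Plackett's identity \cite{Pla}, the derivative of the probability with respect to $r_{ij}$ is $\varphi_{ij}$ times a conditional probability. Hence
$$
Q'(s)\ge-\sum_{i<j:\,r_{ij}<0}|r_{ij}|\,\varphi_{ij}(sr_{ij})\qquad(0\le s<1).
$$
Since $h_ih_j\ge1$, differentiation shows that each summand decreases in $s$. Its integral over $[0,1]$ is $p_ip_j-\P(g_i>h_i,\,g_j>h_j)\le p_ip_j$. Therefore $Q(1)\ge Q(1-\delta)-\delta\Lambda^2$.

Now $Q(1-\delta)$ corresponds to the variables $\sqrt{1-\delta}\,g_j+\sqrt\delta\,g_j'$, where the $g_j'$ are new independent standard normals. Let $\pi_j$ be the conditional probability, given $(g_i)$, that the $j$th of these exceeds $h_j$. By Jensen's inequality,
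$$
Q(1-\delta)=\E\prod_j(1-\pi_j)\ge\E e^{-\sum\pi_j}-\sum_j\E\pi_j^2\ge e^{-\Lambda}-\sum_j\E\pi_j^2 .
$$
Finally, $\E\pi_j^2$ is the probability that two standard normals with correlation $1-\delta$ both exceed $h_j$. Considering their sum gives $\E\pi_j^2\le\bar\Phi\big(h_j\sqrt{2/(2-\delta)}\big)\le p_je^{-\delta h_j^2/4}$.
\end{proof}

\begin{lemma}\label{lem: gumbel}
Consider a sequence of finite families $(F_j)$. Each is jointly Gaussian conditionally on some $\s$-algebra $\GG$, with conditional standard deviations $\varsigma_j$. Suppose that for some constants $\Lambda,C>0$ and all real $u,v$:
\begin{itemize}
\item[(i)] $\limsup\sum_j\P(F_j>u)\le\Lambda e^{-u}$;
\item[(ii)] $\sum_j\P(F_j>u)\le Ce^{-u}$;
\item[(iii)] $\sum_j\P(F_j>u,\ \varsigma_j\le v)\to0$.
\end{itemize}
Then $\limsup\E\max_jF_j\le\ln\Lambda+\gamma$.
\end{lemma}

\begin{proof}
Fix $u$, $v>0$ and $h\ge1$. Call $j$ good if $\varsigma_j>v$ and $u-\E[F_j|\GG]\ge h\varsigma_j$. If $\varsigma_j>v$ but $j$ is not good, then $\P(F_j>u+v\,|\,\GG)\ge\bar\Phi(h+1)$. By (ii), the expected number of such indices is at most $Ce^{-u-v}/\bar\Phi(h+1)$. The indices with $\varsigma_j\le v$ are handled by (iii).

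Apply Lemma~\ref{lem: halfspaces}, conditionally on $\GG$, to the good indices. With $L=\sum_{j\text{ good}}\P(F_j>u\,|\,\GG)$, the conditional probability that none of them has $F_j>u$ is at least $e^{-L}-\epsilon(h)$, where
$$
\epsilon(h)=\sup_{x\ge0}\min\big(e^{-x},\,x^2/h+xe^{-h/4}\big)\to0\quad\text{as }h\to\infty .
$$
Use Jensen's inequality and (i), then let $v\to\infty$, and then $h\to\infty$. This gives
$$
\liminf\P(\max_jF_j\le u)\ge\exp(-\Lambda e^{-u}).
$$
The right side is a distribution function with mean $\ln\Lambda+\gamma$, and (ii) makes the upper tails uniformly integrable.
\end{proof}

\subsection{Partitions of Gaussian space}
Let $G$ be a standard normal vector in $\R^d$, and let $x'$ denote the first $n$ coordinates of $x\in\R^d$. Partition $\R^d$ into at most $k$ parts of positive measure, and let $J$ be the part containing $G$. Put
$$
y_j=\E[G'|J=j],\qquad S=\E y_Jy_J^\tran,\qquad D=I-S\succ0,\qquad \ell=\tfrac12\ln\det D^{-1},
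$$
$$
H_j=\tfrac12\norm{G'}^2-\tfrac12\norm{D^{-1/2}(G'-y_j)}^2 .
$$
Since $D=\E(G'-y_J)(G'-y_J)^\tran$, we have $\E H_J=0$. Define a probability measure by $d\P_j=e^{\ell+H_j}d\P$. Under $\P_j$ we have $G'=y_j+D^{1/2}g$ with $g$ standard normal, and
\begin{equation}\label{eq: H}
H_j=\tfrac12\norm{y_j}^2+\ip{D^{1/2}y_j}g-\tfrac12\ip{Sg}g .
\end{equation}

\begin{lemma}\label{lem: entropy}
If $\norm S_F\ge2$, then $\P(H_j>u)\le Ce^{-\ell-u}/\norm S_F$ for all $j$ and $u$. Consequently, $\ell\le\ln k-\ln\norm S_F+C$.
\end{lemma}

\begin{proof}
Let $s_i\in[0,1)$ be the eigenvalues of $S$. By \eqref{eq: H}, the characteristic function of $H_j$ under $\P_j$ has modulus at most $\prod_i(1+s_i^2x^2)^{-1/4}\le(1+x^2)^{-\norm S_F^2/4}$ at $x$. So the density of $H_j$ under $\P_j$ is at most $C/\norm S_F$. The first claim follows from $\P(H_j>u)=e^{-\ell}\E_je^{-H_j}\one_{\{H_j>u\}}$. The second follows from $0=\E H_J\le\E\max_jH_j$ and the union bound.
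\end{proof}

When the parts are cones and $S$ is nearly scalar, we can identify the constant.

\begin{proposition}\label{prop: cones}
Fix $\s\in(0,1)$ and $\varphi\in(0,1]$. Put $\mu=(1-\s)/(4\s)$ and assume $2\mu(1-\varphi)\le1$. Consider a sequence of partitions into cones such that
$$
n\to\infty,\qquad n/d\to\varphi,\qquad \norm{S-(1-\s)I}_1=O(\sqrt n),\qquad \norm S_{\rm op}\le1-c .
$$
Then $\ell\le\ln k+\gamma-\frac12\ln(2\pi n\s(1-\s))-\mu+o(1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: entropy}, the ratio $ke^{-\ell}/\sqrt{2\pi n\s(1-\s)}$ is bounded away from zero. Passing to a subsequence, we may assume that it has a finite limit $\Lambda$. We must show that $\mu\le\ln\Lambda+\gamma$. Lemma~\ref{lem: entropy} now reads $\P(H_j>u)\le Ce^{-u}/k$. Since $\E H_J=0$, it follows that $\E|H_J|=O(1)$. Fix large numbers $A$ and $B$.

\medskip
\emph{Step 1: typical parts.} The vector $\tilde g=D^{-1/2}(G'-y_J)$ satisfies $\E\tilde g\tilde g^\tran=I$. Also, $\norm{y_J}^2$ is the conditional expectation, given $J$, of
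$$
\norm{G'}^2-\norm{G'-y_J}^2=(1-\s)\norm{G'}^2+2\s H_J-\ip{(D-\s I)\tilde g}{\tilde g}.
$$
Hence the numbers
$$
w_j=\frac{\norm{y_j}^2-\tr S}{(1-\s)\sqrt{2n}}
$$
satisfy $\E|w_J|=O(1)$. Moreover, $\E|\ip{(D-\s I)y_J}{y_J}|\le\norm{D-\s I}_1=O(\sqrt n)$. Call $j$ \emph{typical} if $|w_j|\le B$ and $|\ip{(D-\s I)y_j}{y_j}|\le n^{3/4}$. Then $J$ is atypical with probability at most $C/B+o(1)$.

\medskip
\emph{Step 2: the test variables.} Let $z(x)=(\norm{x'}^2-n)/\sqrt{2n}$ and $\zeta(x)=(\norm x^2-d)/\sqrt{2d}$. Define
$$
\psi_j=\min\big(A,\ \mu z^2-2\mu\sqrt\varphi\,w_j\zeta\big)\ \text{ for typical }j,\qquad \psi_j=-\sqrt B\ \text{ otherwise}.
$$
Write $G=\sqrt{1-\delta}\,G_0+\sqrt\delta\,G_1$, where $\delta=n^{-3/4}$ and $G_0,G_1$ are independent standard normal vectors. With $T=D^{-1}-I$, put
$$
r=\tfrac\delta2\big(\ip{TG_1'}{G_1'}-\tr T\big),\qquad F_j=H_j+r+\psi_j(G_0).
$$
The term $r$ cancels the part of $H_j$ that is quadratic in $G_1$. So, given $G_0$, the $F_j$ are jointly Gaussian, with $\varsigma_j=\sqrt\delta\,\norm{D^{-1}y_j-\sqrt{1-\delta}\,TG_0'}$.

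Because the parts are cones, the centered variable $\zeta(G)$ is independent of $J$. Also $\E z(G)^2=1$, $\E r=0$, and replacing $G$ by $G_0$ changes $z$ and $\zeta$ by $o(1)$ in $L^2$. By Step~1 and Cauchy--Schwarz,
\begin{equation}\label{eq: test}
\E\max_jF_j\ge\E F_J\ge\mu-C/\sqrt B-C_B/A-o(1),
\end{equation}
where $C_B$ may depend on $B$ but not on $A$. We now check the hypotheses of Lemma~\ref{lem: gumbel}.

\medskip
\emph{Step 3: negligible events.} Under $\P_j$, the vector $g$, the last $d-n$ coordinates $G''$ of $G$, and $\sqrt\delta\,G_0-\sqrt{1-\delta}\,G_1$ are independent and standard normal. Since the parts are cones, $\norm{y_j}\le\sqrt d$. We use the standard fact that a polynomial $p$ of degree at most two in Gaussian variables satisfies $\P(|p|>x\norm p_{L^2})\le Ce^{-cx}$.

Under $\P_j$, the $L^2$ norm of $r$ is $O(n^{-1/4})$, so $\E_je^{2r}=O(1)$. On $\{F_j>u\}$ we have $e^{-H_j}\le e^{A+r-u}$. By Cauchy--Schwarz, an event of $\P_j$-probability $O(n^{-2})$ therefore contributes $O(e^{-\ell-u}/n)=o(e^{-u}/k)$ to $\P(F_j>u)$, uniformly in $j$ and $u$. Call such events negligible.

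The event $\{|r|>n^{-1/8}\}$ is negligible. With $\P(H_j>u)\le Ce^{-u}/k$, this gives (ii). It also shows that the atypical $j$ contribute at most $(Ce^{-\sqrt B}+o(1))e^{-u}$ to the sum in (i), with $C$ independent of $A$ and $B$. Under $\P_j$, the vector $G_0'$ is Gaussian with covariance $\succeq cI$, and $T$ has at least $n/2$ eigenvalues above $c$. So $\{\varsigma_j\le c\sqrt{\delta n}\}$ is negligible for small $c$, which gives (iii).

\medskip
\emph{Step 4: the tail of a typical part.} Fix $u$ and a typical $j$. Let $m_j=\norm{D^{1/2}y_j}$, so that $m_j^2=\s(1-\s)n\,(1+O(n^{-1/4}))$. Let $v=D^{1/2}y_j/m_j$, and write $g=g_1v+g_\perp$ with $g_\perp\perp v$. By \eqref{eq: H},
\begin{equation}\label{eq: H split}
H_j=Q+g_1\big(m_j-\ip{Sv}{g_\perp}\big)-\tfrac12g_1^2\ip{Sv}v,\qquad Q=\tfrac12\big(\norm{y_j}^2-\ip{Sg_\perp}{g_\perp}\big).
\end{equation}
Put $z^*=(\norm{g_\perp}^2-n)/\sqrt{2n}$ and $\zeta^*=(\norm{g_\perp}^2+\norm{G''}^2-d)/\sqrt{2d}$. Since $\norm{S-(1-\s)I}_F=O(n^{1/4})$, each of
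$$
Q/m_j-\sqrt{2\mu}\,(w_j-z^*),\qquad z(G_0)-z(G),\qquad \zeta(G_0)-\zeta(G)
$$
has $L^2(\P_j)$ norm $O(n^{-1/4})$. Outside a negligible event, these three variables and $r$ are at most $n^{-1/8}$ in modulus, while $g_1$, $\ip{Sv}{g_\perp}$, $z^*$, $\zeta^*$ are at most $\ln^2n$ in modulus. We may also discard $\{H_j>\ln n\}$, whose $\P$-probability is at most $e^{-\ell}/n$.

On what remains of $\{F_j>u\}$, we have $|H_j|\le\ln n$. As $\norm{G'}^2=\norm g^2+2H_j$, it follows that $\psi_j(G_0)=\psi_j^*+o(1)$, where $\psi_j^*$ is the value of $\psi_j$ at $(z^*,\zeta^*)$. Hence $H_j>u-\psi_j^*-o(1)$.

Condition on $g_\perp$ and $G''$. By \eqref{eq: H split}, on the range $|g_1|\le\ln^2n$ the variable $H_j$ increases in $g_1$ with derivative $(1+o(1))m_j$. There, $|H_j|\le\ln n$ forces $g_1=-Q/m_j+O(n^{-1/3})$. So, on the remaining event, the conditional density of $H_j$ under $\P_j$ is at most
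$$
\frac{1+o(1)}{\sqrt{2\pi n\s(1-\s)}}\,e^{-\mu(z^*-w_j)^2}.
$$
Integrating $e^{-\ell-H_j}$ against this bound, we get, uniformly over typical $j$,
$$
\P(F_j>u)\le\frac{\Lambda e^{-u}}k\Big(\E_j\exp\big(\psi_j^*-\mu(z^*-w_j)^2\big)+o(1)\Big).
$$
The law of $(z^*,\zeta^*)$ does not depend on $j$. It converges to that of a standard normal pair $(z,\zeta)$ with correlation $\sqrt\varphi$. The integrand is bounded by $e^A$ and continuous in $(z^*,\zeta^*,w_j)$, and $|w_j|\le B$. So the expectation is at most $o(1)$ plus
$$
\E\exp\big(2\mu w_j(z-\sqrt\varphi\,\zeta)-\mu w_j^2\big)=\exp\big(\mu w_j^2(2\mu(1-\varphi)-1)\big)\le1 .
$$
Thus (i) holds with $\Lambda+Ce^{-\sqrt B}$ in place of $\Lambda$. Compare Lemma~\ref{lem: gumbel} with \eqref{eq: test}, and let $A\to\infty$ and then $B\to\infty$.
\end{proof}

\subsection{The sphere}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Write $X=G/\norm G$, so that the parts become cones. The matrix $S$ of the whole vector $G$ equals $m\Sigma_\FF$, where $m=(\E\norm G)^2=d-\frac12+O(1/d)$. Rotate so that $S=\diag(s_i)$ with $s_1\ge s_2\ge\cdots$. In both cases $\ln k=R+\frac12\ln R+O(1)$. So Lemma~\ref{lem: entropy} gives
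\begin{equation}\label{eq: rough}
\sum_i\ln\frac1{1-s_i}\le2R+O(1)\qquad\text{whenever }\norm S_F^2\ge cR .
\end{equation}

(a) Put $\s=e^{-t}$, so that $\mu=t/2$. We claim that $\norm S_F^2\le2aR-b+o(1)$. We may assume $\norm S_F^2\ge2aR-b$. The function $\phi(s)=a\ln\frac1{1-s}-s^2$ is nonnegative on $[0,1)$, vanishes only at $0$ and $1-\s$, and tends to infinity at $1$. Also $\phi'(0)=a>0$ and $\phi''(1-\s)=4t-2>0$. Hence $\phi(s)\ge c\min(s,(s-1+\s)^2)$. By \eqref{eq: rough}, $\sum_i\phi(s_i)=O(1)$.

Let $n$ be the number of $s_i$ above $d^{-1/4}$. It follows that
$$
s_1\le1-c,\qquad \sum_{i>n}s_i^2=o(1),\qquad \sum_{i\le n}|s_i-1+\s|=O(\sqrt d).
$$
Thus $nb\sim\norm S_F^2\sim2aR$, so $n\sim2R/t$ and $n/d\to f$. Since $t(1-f)<1$, Proposition~\ref{prop: cones} applies and yields $\sum_{i\le n}\ln\frac1{1-s_i}\le2R-t+o(1)$. The claim follows from $\phi\ge0$. The increment is therefore
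$$
\frac1d-\frac{\norm S_F^2}{m^2}\ge\frac1d-\frac{2aR}{d^2}+\frac{b-\frac12-o(1)}{d^2}=\frac\kappa R+\frac{\kappa\beta-o(1)}{R^2}.
$$

(b) Put $\s=e^{-1/2}$, $\s_d=e^{-2R/d}=\s+O(1/d)$ and $\bar s=\tr S/d$. We claim that $\bar s\le(1-\s_d)(1-\frac1{2d})+o(1/d)$. We may assume $\bar s\ge1-\s-O(1/d)$. The function
$$
\phi(s)=\ln\frac\s{1-s}-\frac{s-1+\s}\s
$$
is at least $c(s-1+\s)^2$ and tends to infinity at $1$. By \eqref{eq: rough}, $\sum_i\phi(s_i)=O(1)$. So Proposition~\ref{prop: cones} applies with $n=d$. With Jensen's inequality it gives $\frac d2\ln\frac1{1-\bar s}\le R-\mu+o(1)$, which is the claim. Hence $\tr(\Sigma-\Sigma_\FF)=1-d\bar s/m\ge\s_d-o(1/d)$, and
\[
\norm{\Sigma-\Sigma_\FF}_F^2\ge\frac{(\s_d-o(1/d))^2}d=\frac1{4eR}-o(R^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Fix $\delta>0$. For small $\eps$, Theorems~\ref{thm: increment} and~\ref{thm: lower}(a) place $K_{\rm inc}(\eps)$ between the two values of
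$$
(1+o(1))\,k(2R/t,R)\sim\frac{\sqrt{8\pi R}}{1+2t}\,e^{R-\gamma}\qquad\text{at }R=\frac\kappa{\eps^2}+\beta\pm\delta .
$$
Similarly, Theorems~\ref{thm: loss} and~\ref{thm: lower}(b) place $K_{\rm loss}(\eps)$ between the two values of
$$
(1+o(1))\,k(4R,R)\sim\sqrt{8\pi R(e^{-1/2}-e^{-1})}\;e^{R-\gamma}\qquad\text{at }R=\frac1{4e\eps^2}\pm\delta .
$$
Let $\delta\to0$, and recall that $\beta=t/2-2\kappa$.
\end{proof}

\section{Application to anonymous synthetic data}

In microaggregation, records are split into groups and only the group means are released. The groups must all be large; see \cite{BSV21,JSS}. This requirement does not affect the optimal constant.

\begin{corollary}
Let $x_1,\dots,x_n$ lie in the unit ball and let $k\le n$. The points can be split into groups of size at least $\lfloor n/k\rfloor$ so that, with $y_i$ the mean of the group of $x_i$,
$$
\Big\|\frac1n\sum_{i=1}^nx_ix_i^\tran-\frac1n\sum_{i=1}^ny_iy_i^\tran\Big\|_F\le\frac{1+o(1)}{2\sqrt{e\ln k}}\qquad(k\to\infty).
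$$
The constant cannot be improved.
\end{corollary}

\begin{proof}
Theorem~\ref{thm: main} gives the stated bound for some partition into at most $k/\ln k$ parts. Cut each part into groups of size $\lfloor n/k\rfloor$. Pool the leftover points and cut them in the same way, adding the final remainder to any group. The groups that are not contained in a single part hold a fraction $O(1/\ln k)$ of the points. In \eqref{eq: best}, take $\hat X=0$ on these groups and the old mean on the others. The loss increases by $O(1/\ln k)$.

Conversely, any such splitting has at most $2k$ groups. So optimality follows from Theorem~\ref{thm: lower}(b), after discretizing the sphere as in Corollary~\ref{cor: wsr}.
\end{proof}

\end{document}
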